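\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qm}{q_{\mathrm{mod}}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Bubble towers for Davey--Stewartson II]{Finite time bubble towers of any height \\ for the focusing Davey--Stewartson II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $J\geq 1$ we construct solutions of the focusing Davey--Stewartson II equation which have Schwartz class data and blow up in finite time by concentrating $J$ concentric radial bubbles. The scales are $\lambda_j(t)\sim |t|^{\frac12+\frac{\delta}{2n_j}}$, where $\delta$ is any positive odd integer and $\pi n_j$ is the mass of the $j$-th bubble. Counted from the inside, the $n_j$ are $1,5,9,\ldots$ or $3,7,11,\ldots$. Only the innermost bubble is a soliton. Each of the others is held in equilibrium by the mass which has collapsed inside it. We also obtain smooth global solutions which are pure $J$-bubble towers in both time directions.
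\end{abstract}

\maketitle

\section{Introduction}

We study the focusing Davey--Stewartson II equation, an integrable model for the modulation of shallow water waves \cite{DS}. In the notation $z=x+iy$, $\partial=\partial_z$, $\db=\partial_{\bar z}$, it reads
\begin{equation}\label{eq:DS}
iq_t+\partial^2q+\db^2q+(U+\bar U)q=0,\qquad \db U=2\partial|q|^2,
\end{equation}
where the mean field $U$ is required to vanish as $|z|\to\infty$. The mass $\int|q|^2$ is conserved, and the scaling $q\mapsto\lambda^{-1}q(t/\lambda^2,z/\lambda)$ leaves it unchanged. Thus \eqref{eq:DS} is a mass critical equation of Schr\"odinger type. For odd $n\geq1$ put
\begin{equation}\label{eq:Qn}
Q_n(z)=\frac{n|z|^{n-1}}{1+|z|^{2n}},\qquad \int_{\C}Q_n^2=\pi n.
\end{equation}
The function $Q_1$ is a static solution, the \emph{lump} of \cite{APP}. Ozawa \cite{Oz} obtained a blow up solution from it by a pseudo-conformal transformation, and the computations of \cite{KSt} for data with a single hump also point to one rescaled lump as the blow up profile.

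To our knowledge it has been open whether a singularity of \eqref{eq:DS} can contain several concentric bubbles. For two other mass critical Schr\"odinger equations with algebraically decaying static solitons, such towers are known to be impossible. These are the equivariant self-dual Chern--Simons--Schr\"odinger equation \cite{KKO} and the Calogero--Moser derivative equation \cite{KK}, the second of which is also integrable.

We prove that for \eqref{eq:DS} towers of every height occur, and that they arise from Schwartz data. Throughout, we fix
\begin{equation}\label{eq:nj}
J\geq1,\qquad n_J\in\{1,3\},\qquad n_j=n_J+4(J-j),\quad 1\leq j\leq J.
\end{equation}

\begin{thm}\label{thm:main}
Let $\delta$ be a positive odd integer. There exist $t_0>0$, constants $\kappa_j>0$, $\gamma_j\in\R$, a bounded compactly supported function $q^*$, and a solution $q\in C^\infty\big([-t_0,0);\Sch(\R^2)\big)$ of \eqref{eq:DS}, such that
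\begin{equation}\label{eq:main}
\lim_{t\to0^-}\Big\|q(t)-\sum_{j=1}^J\frac{e^{i\gamma_j}}{\lambda_j(t)}Q_{n_j}\Big(\frac{\cdot}{\lambda_j(t)}\Big)-q^*\Big\|_{L^2}=0,
\qquad \lambda_j(t)=\kappa_j|t|^{\frac12+\frac{\delta}{2n_j}}.
\end{equation}
The solution is smooth up to $t=0$ away from $z=0$.
\end{thm}

The scales satisfy $|t|^{1/2}\gg\lambda_1\gg\cdots\gg\lambda_J$. The profiles $Q_1$ and $Q_3$ solve \eqref{eq:DS}, but for $n\geq5$ the function $Q_n$ is not the profile of any solitary wave, see Section~\ref{sec:profiles}. Hence for $J\geq2$ \emph{the singularity does not decouple into solitons of the equation}. The construction relies on integrability, and we make no claim about stability.

The same algebra yields towers without radiation which exist for all time and collide elastically.

\begin{thm}\label{thm:global}
There exist constants $\kappa_j>0$, $\gamma_j^\pm\in\R$ and a solution $q\in C^\infty\big(\R;H^\infty(\R^2)\big)$ of \eqref{eq:DS}, rational in $(t,x,y)$, such that
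\begin{equation}\label{eq:global}
\lim_{t\to\pm\infty}\Big\|q(t)-\sum_{j=1}^J\frac{e^{i\gamma_j^\pm}}{\lambda_j(t)}Q_{n_j}\Big(\frac{\cdot}{\lambda_j(t)}\Big)\Big\|_{L^2}=0,
\qquad \lambda_j(t)=\kappa_j|t|^{\frac12-\frac{1}{2n_j}}.
\end{equation}
\end{thm}

\subsection{Earlier singular and multi bubble solutions}
Ozawa's solution has one bubble, of scale $|t|$, and its data are not in $H^1$. Klein and Saut \cite{KSa} pointed out that no proof of blow up was available for other data. Taimanov \cite{Ta} then used the Moutard transformation to find rational solutions with smooth, algebraically decaying data which become singular in finite time. Rational multi-lump solutions with nontrivial interactions go back to Ma\~nas and Santini \cite{MS} and to Villarroel and Ablowitz \cite{VA}. These three works are the closest to ours, and the solutions of Theorem~\ref{thm:global} belong to the same circle of ideas. What is new here is a choice of parameters which produces nested radial bubbles, and a procedure which removes the algebraic tail.

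For the mass critical nonlinear Schr\"odinger equation, Merle \cite{Me} constructed blow up at several points, and Martel and Rapha\"el \cite{MR} constructed bubbles of equal scale which collide at one point. For the energy critical equation, Jendrej \cite{Je} found a concentric two-bubble solution in infinite time. Towers of arbitrary height are known for equivariant wave maps, in finite time \cite{KP} and in infinite time \cite{HK}. In all these results each bubble is a soliton.

\subsection{Further background}
Local well-posedness of \eqref{eq:DS} in $L^2$ and $H^1$, and global existence for small mass, were proved in \cite{GS}. Sung \cite{Su} treated small Schwartz data by inverse scattering. The defocusing equation is globally well-posed for all $L^2$ data \cite{NRT}. For the instability of the lump see \cite{GK,Pe}.

Darboux transformations are a classical tool for \eqref{eq:DS}, see \cite{MaS}. We include the short proofs in order to fix the formulas. The triangular numbers which govern our Wronskians are familiar from the Adler--Moser polynomials \cite{AM} and from Wronskians of Hermite polynomials \cite{FHV}.

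\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $t$ and $z$, and $A\ll B$ if $A/B\to0$ in the limit under discussion. The Wronskian with respect to $z$ is denoted by $\Wr$, and the empty Wronskian is $1$. The \emph{weight} of a monomial $s^az^{a'}$ is $2a+a'$. We set
\[
N=J-1,\qquad K=\frac{n_1-1}{2}\in\{2N,2N+1\},\qquad I=\{0,\ldots,K\}\setminus\{N\},
\]
as well as
\[
T(d)=\frac{d(d+1)}2,\qquad T_l=T(K+1-2l).
\]
Then $T(d)\geq0$ for all integers $d$, and
\begin{equation}\label{eq:Tl}
n_j=2K+5-4j=T_{j-1}-T_j,\qquad T_J=0,\qquad \sum_{j=1}^Jn_j=T_0.
\end{equation}

\section{Outline of the construction}

The proof has three steps.
\begin{itemize}
\item \emph{A polynomial model.} A Darboux transformation of order $K+1$ of the zero solution gives functions
\[
\qm=\frac{\bar\theta}{\theta}\cdot\frac{\Wr(F,G)}{|F|^2+|G|^2},
\]
where $\theta,F,G$ are Wronskians of polynomial solutions of $\psi_t=i\partial^2\psi$. We choose the polynomials so that, as $|z|$ decreases, the dominant term of the vector $(F,G)$ runs through multiples of $z^{T_0},z^{T_1},\ldots,z^{T_J}$, and lies alternately in $F$ and in $G$. Each change of the dominant term is a bubble. The alternation makes the bubbles radial. It comes from the vanishing of every second Hankel determinant of an odd measure.
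\item \emph{A small background.} The model decays only algebraically. We replace the zero solution by a small solution which at $t=0$ is supported in a distant annulus and has a large winding number. Its Lax pair has solutions which agree with the required polynomials to high order at the origin, while their second components decay rapidly at infinity.
\item \emph{The exact solution.} We apply the Darboux transformation to this background. The main point is that its denominator vanishes only at $(t,z)=(0,0)$.
\end{itemize}

\subsection{Comments on the outer profiles}\label{sec:profiles}
A mass $\pi\mm_0$ concentrated at the origin contributes $-2\mm_0z^{-2}$ to $U$. This term is scale invariant, so an inner bubble acts on an outer one at leading order, however far apart the scales are.

Let $\varphi$ be radial and put $\mm(r)=\mm_0+2\int_0^r|\varphi(\rho)|^2\rho\,d\rho$. Since $\db(\mm/z)=|\varphi|^2+\pi\mm_0\delta_0$, the field generated by $\varphi$ and the point mass is
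\[
U=2\partial(\mm/z)=2\frac{\bar z}{z}\Big(|\varphi|^2-\frac{\mm}{r^2}\Big),\qquad z\neq0.
\]
Also $\partial^2\varphi=\frac{\bar z}{4z}(\varphi''-\varphi'/r)$. The static equation therefore becomes
\begin{equation}\label{eq:static}
\varphi''-\frac1r\varphi'+8\Big(|\varphi|^2-\frac{\mm}{r^2}\Big)\varphi=0.
\end{equation}
The following lemma explains \eqref{eq:nj}. It is not needed for the proofs of the theorems.

\begin{lem}\label{lem:static}
The function $Q_n$ solves \eqref{eq:static} exactly when $\mm_0=\mm_0(n):=\frac18(n-1)(n-3)$. If $n>3$, every bounded nonzero solution with this value of $\mm_0$ is of the form $e^{i\gamma}\lambda^{-1}Q_n(\cdot/\lambda)$.
\end{lem}

\begin{proof}
As a function of $\log r$, the quantity $Y=r\varphi$ has to satisfy
\[
Y''-4Y'+(3+8|Y|^2-8\mm)Y=0.
\]
For $\varphi=Q_n$ we have $Y=\frac n2\operatorname{sech}(n\log r)$ and $\mm=\mm_0+\frac n2(1+\tanh(n\log r))$, and the left hand side equals $(n^2-4n+3-8\mm_0)Y$.

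For bounded $\varphi$, equation \eqref{eq:static} has the form $\varphi''-\varphi'/r-8\mm_0r^{-2}\varphi=O(1)\varphi$. The indicial exponents are $n-1$ and $3-n<0$. Thus $\varphi=cr^{n-1}(1+o(1))$ as $r\to0$, with $c\neq0$. The associated nonlinear Volterra equation is a contraction near $r=0$ in the norm $\sup r^{1-n}|\varphi|$, so $c$ determines $\varphi$. Every $c\neq0$ is attained by some $e^{i\gamma}\lambda^{-1}Q_n(\cdot/\lambda)$.
\end{proof}

Since $\mm_0(n)+n=\mm_0(n+4)$, the only bounded radial equilibrium around a tower with outermost profile $Q_n$ is $Q_{n+4}$, up to scaling and phase. If $U$ is the field of $Q_n$ alone, the lemma gives
\[
\partial^2Q_n+\db^2Q_n+(U+\bar U)Q_n=2\mm_0(n)\big(z^{-2}+\bar z^{-2}\big)Q_n.
\]
For $n\geq5$ the right hand side is nonzero and has angular frequency two. It is therefore not a linear combination of $Q_n,\partial_xQ_n,\partial_yQ_n$, and no function $e^{iat}Q_n(z-ct)$ solves \eqref{eq:DS}.

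\section{Algebraic preparations: the Darboux transformation}

For $\Psi=(\psi_1,\psi_2)\in\C^2$ write
\[
[\Psi]=\begin{pmatrix}\psi_1&-\bar\psi_2\\ \psi_2&\bar\psi_1\end{pmatrix}.
\]
These matrices form the real algebra $\HH$ of quaternions. Given smooth functions $q,U$, consider the $\HH$-valued coefficients
\[
\Lambda=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
P=-2i\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad
S=\begin{pmatrix}iU&-2i\partial q\\-2i\db\bar q&-i\bar U\end{pmatrix},
\]
and the \emph{Lax pair}
\begin{equation}\label{eq:Lax}
\Psi_y=A\Psi,\quad \Psi_t=B\Psi,\qquad A=\Lambda\partial_x+P,\quad B=\Lambda\partial_x^2+P\partial_x+S.
\end{equation}
If $\Psi$ is a solution, then so is $[\Psi]$. The first equation is the Dirac system
\begin{equation}\label{eq:Dirac}
\db\psi_1=q\psi_2,\qquad \partial\psi_2=-\bar q\psi_1.
\end{equation}
Up to terms which contain $q$, $\bar q$ or one of their derivatives as a factor, \eqref{eq:Lax} says that both $\psi=\psi_1$ and $\psi=\bar\psi_2$ satisfy
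\begin{equation}\label{eq:scalar}
\db\psi=0,\qquad \psi_t=i(\partial^2\psi+U\psi).
\end{equation}

\begin{lem}\label{lem:Lax}
Let $P$ be as above, and let $S$ be any smooth $\HH$-valued function with $S_{11}=iU$. Then $\partial_y-A$ and $\partial_t-B$ commute if and only if $S_{12}=-2i\partial q$ and the two equations \eqref{eq:DS} hold.
\end{lem}

\begin{proof}
Using $B=A\partial_x+S$, we find that the commutator equals
\[
\big([\Lambda,S]-P_y-\Lambda P_x\big)\partial_x+\big(P_t-S_y+\Lambda S_x-\Lambda P_{xx}-PP_x+[P,S]\big).
\]
Both coefficients lie in $\HH$. The first is off-diagonal, with upper entry $2iS_{12}-4\partial q$. When it vanishes, the first row of the second consists of
\[
-2\big(\db U-2\partial|q|^2\big)\qquad\text{and}\qquad-2\big(iq_t+\tfrac12(q_{xx}-q_{yy})+(U+\bar U)q\big).\qedhere
\]
\end{proof}

Let $\Psi_0,\ldots,\Psi_K$ be any smooth $\C^2$-valued functions. Define
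\[
\tau=\det\big(\partial_x^a[\Psi_k]\big)_{0\leq a,k\leq K},
\]
the determinant of a complex matrix of size $2K+2$. Where $\tau\neq0$, there is a unique operator
\[
\D=\partial_x^{K+1}+\Gamma_1\partial_x^K+\cdots+\Gamma_{K+1}
\]
which annihilates all the $[\Psi_k]$. Its coefficients lie in $\HH$, because the inverse of a matrix with blocks in $\HH$ has blocks in $\HH$. By Cramer's rule,
\[
(\Gamma_1)_{12}=\frac{\nu}{\tau},
\]
where $\nu$ and $\tau$ are universal polynomials in the components of $\partial_x^a\Psi_k$, $a\leq K+1$, and their conjugates.

\begin{lem}\label{lem:Darboux}
Assume that $(q,U)$ satisfies the equations \eqref{eq:DS} and that the $\Psi_k$ solve \eqref{eq:Lax}. On the set $\{\tau\neq0\}$ these equations are also satisfied by
\begin{equation}\label{eq:Darboux}
\tilde q=q+\frac\nu\tau,\qquad \tilde U=U-2\partial_x(\Gamma_1)_{11}-i\big(\Gamma_1P-\tilde P\Gamma_1\big)_{11},
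\end{equation}
where $\tilde P$ is the matrix $P$ formed with $\tilde q$.
\end{lem}

\begin{proof}
Divide $\D_y+\D A$ and $\D_t+\D B$ on the right by the monic operator $\D$, and call the quotients $\tilde A,\tilde B$. The remainders have order at most $K$ and annihilate all the $[\Psi_k]$, so they vanish. This means that
\[
(\partial_y-\tilde A)\D=\D(\partial_y-A),\qquad(\partial_t-\tilde B)\D=\D(\partial_t-B).
\]
Consequently $[\partial_y-\tilde A,\partial_t-\tilde B]\D=0$, and the commutator is zero. Comparison of the top coefficients gives $\tilde A=\Lambda\partial_x+\tilde P$ and $\tilde B=\Lambda\partial_x^2+\tilde P\partial_x+\tilde S$, with
\begin{align*}
\tilde P&=P+[\Gamma_1,\Lambda],\\
\tilde S&=S+(K+1)P_x+[\Gamma_2,\Lambda]-2\Lambda\partial_x\Gamma_1+\Gamma_1P-\tilde P\Gamma_1,
\end{align*}
where $\Gamma_2=0$ if $K=0$. Commutators with $\Lambda$ are off-diagonal, and $[\Gamma_1,\Lambda]_{12}=-2i(\Gamma_1)_{12}$. Lemma~\ref{lem:Lax} now gives the claim.
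\end{proof}

The next lemma is purely algebraic and involves no evolution equation.

\begin{lem}\label{lem:holo}
Let $p=(p_k)_{k\in I}$, $u$, $v$ be polynomials in $z$, and put
\begin{equation}\label{eq:holo}
\Psi_k=(p_k,0)\quad(k\in I),\qquad\Psi_N=(u,\bar v),
\end{equation}
\[
\theta=\Wr(p),\qquad F=\Wr(p,u),\qquad G=\Wr(p,v).
\]
Then $\tau=|F|^2+|G|^2$. Where $\tau\neq0$ we have
\begin{equation}\label{eq:qmod}
\frac\nu\tau=\frac{\bar\theta}{\theta}\cdot\frac{\Wr(F,G)}{|F|^2+|G|^2},\qquad\Big|\frac\nu\tau\Big|^2=\partial\db\log\tau,
\end{equation}
the first formula being understood by continuity at the zeros of $\theta$.
\end{lem}

\begin{proof}
If $\theta\equiv0$, the $p_k$ are linearly dependent and $\tau=F=G=0$. Otherwise it suffices to work where $\theta\neq0$. Let $\D_0\psi=\Wr(p,\psi)/\theta$, written as a monic operator of order $K$ in $\partial_x$, and let $\bar\D_0$ have the conjugate coefficients. Then $\diag(\D_0,\bar\D_0)$ annihilates $[\Psi_k]$ for $k\in I$. It maps $[\Psi_N]$ to
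\[
\Phi=\begin{pmatrix}f&-g\\ \bar g&\bar f\end{pmatrix},\qquad f=\frac F\theta,\quad g=\frac G\theta.
\]
Row operations give $\tau=|\theta|^2\det\Phi=|F|^2+|G|^2$. Moreover $\D=(\partial_x-\Phi_x\Phi^{-1})\diag(\D_0,\bar\D_0)$, so that
\[
(\Gamma_1)_{12}=-(\Phi_x\Phi^{-1})_{12}=\frac{\Wr(f,g)}{|f|^2+|g|^2}.
\]
It remains to use $\Wr(f,g)=\theta^{-2}\Wr(F,G)$ and $\partial\db\log\tau=\tau^{-2}|\Wr(F,G)|^2$.
\end{proof}

Let $t$ range over a compact interval. We say that $\Psi$ has \emph{degree} $d$ if, for some constant $c\neq0$,
\[
\rho^{-d}\Psi(t,\rho\xi)=(c\xi^d,0)+O(\rho^{-1})\qquad\text{as }\rho\to\infty,
\]
uniformly in $t$ and $\frac12\leq|\xi|\leq2$, together with all derivatives in $(t,\xi)$.

\begin{lem}\label{lem:infinity}
Assume that the $\Psi_k$ have distinct degrees. Then $\tau\neq0$ for large $|z|$, uniformly in $t$, and the bounds $\Gamma_1=O(|z|^{-1})$, $\nu/\tau=O(|z|^{-2})$ hold, also for all derivatives. In particular $\tilde U-U\to0$ at infinity in \eqref{eq:Darboux}, provided $q$ is bounded. If the second components of the $\Psi_k$ are smooth functions of $t$ with values in $\Sch$, then $\nu/\tau$ and its derivatives decay faster than any power of $|z|$.
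\end{lem}

\begin{proof}
The first coefficient of the operator $\D$ associated with the rescaled functions $\rho^{-d_k}\Psi_k(t,\rho\xi)$ is $\rho\Gamma_1(t,\rho\xi)$. Their limits $(c_k\xi^{d_k},0)$ have $\tau=|\Wr(c_k\xi^{d_k})|^2>0$. Near these limits $\Gamma_1$ is thus a smooth function of finitely many derivatives of the $\Psi_k$. It is diagonal when all second components vanish. The rescaled second components are $O(\rho^{-1})$ in general, and $O(\rho^{-a})$ for every $a$ under the last hypothesis.
\end{proof}

\section{The polynomial model; the mechanism which produces the tower}

We use the odd and even heat polynomials
\[
O_k(s,z)=\sum_{a\geq0}(\partial_s^as^k)\frac{z^{2a+1}}{(2a+1)!},\qquad
E_k(s,z)=\sum_{a\geq0}(\partial_s^as^k)\frac{z^{2a}}{(2a)!}.
\]
They solve $\psi_s=\partial^2\psi$ and are homogeneous of weights $2k+1$ and $2k$. For $0\leq k\leq K$ let
\[
x_k=k-N,\qquad\pi_k=\prod_{0\leq k'\leq K,\ k'\neq k}(k-k'),\qquad
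c_k=\begin{cases}x_k\pi_k,&k\leq2N,\\0,&k=2N+1.\end{cases}
\]
Fix an integer $m\geq0$ and put $\delta=2m-1$. The \emph{exact family} is
\begin{equation}\label{eq:family}
\boxed{p_k=O_k+c_kE_{k+m}\quad(k\in I),\qquad u=O_N,\qquad v=E_{N+m}.}
\end{equation}
The case $m\geq1$ leads to Theorem~\ref{thm:main}, and $m=0$ to Theorem~\ref{thm:global}. For $m\geq1$ we have to allow perturbations.

\begin{defn}
Let $m\geq1$ and $L_0=T_0+K+(J+1)\delta$. A family of polynomials in $(s,z)$ is \emph{admissible} if it has the form
\[
p_k=\tilde O_k+c_k\tilde E_{k+m}+h_k,\qquad u=\tilde O_N,\qquad v=\tilde E_{N+m},
\]
where
\begin{itemize}
\item $\tilde O_k-O_k$ is odd in $z$, and its monomials have weight $>2k+1$;
\item $\tilde E_k-E_k$ is even in $z$, and its monomials have weight $>2k$;
\item the monomials of $h_k$ have weight $\geq L_0$.
\end{itemize}
\end{defn}

Given such a family, we define $\theta,F,G,\tau$ by Lemma~\ref{lem:holo} and write $\qm=\nu/\tau$. The goal of this section is the following.

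\begin{prop}\label{prop:model}
\textup{(A)} Let $m\geq1$, take an admissible family, and set $s=it$. There are $t_0>0$ and a disc $D=\{|z|\leq r_0\}$ such that
\begin{equation}\label{eq:lower}
\tau\gtrsim\big(|z|+|t|^{\frac12}\big)^{C_0}\quad\text{on }[-t_0,0]\times D,\qquad C_0=2(T_0+J\delta).
\end{equation}
On $D$, the function $|z|^{-2T_0}\tau(0,z)$ is smooth and positive, and $\qm(0)$ is bounded. The limit \eqref{eq:main} holds in $L^2(D)$ with $\qm$ and $\qm(0)$ in place of $q$ and $q^*$.

\textup{(B)} Let $m=0$, take the exact family, and set $s=s_0+it$ with $s_0\in\R$. Then $\tau>0$ on $\C$ for large $|t|$, and $\qm$ satisfies \eqref{eq:global}.
\end{prop}

We first determine the relevant monomials. Expand the Wronskians multilinearly. Let $F_l,G_l,\theta_l$ collect the terms which contain no $h_k$ and exactly $l$ of the even polynomials. Here $v$ is counted, so that $G_0=0$. The terms which contain some $h_k$ consist of monomials of weight at least
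\begin{equation}\label{eq:remainder}
L_0-K=T_0+(J+1)\delta.
\end{equation}

A Wronskian of $n$ monomials $z^{a_1},\ldots,z^{a_n}$ is a multiple of $z^{a_1+\cdots+a_n-n(n-1)/2}$, and it is nonzero exactly when the exponents are distinct. If $l$ of them are even, the lowest order is attained only for the exponents
\begin{equation}\label{eq:exponents}
0,2,\ldots,2l-2,\qquad1,3,\ldots,2(n-l)-1,
\end{equation}
and it equals $T(n-2l)$. Hence
\begin{equation}\label{eq:divisible}
z^{T_l}\text{ divides }F_l\text{ and }G_l,\qquad z^{T(K-2l)}\text{ divides }\theta_l.
\end{equation}
Replacing $O_k$ by $E_{k+m}$ changes the weight by $\delta$. For the exact family, $F_l$ and $G_l$ are therefore homogeneous of weight $T_0+l\delta$, and $\theta_l$ is homogeneous of weight $w+l\delta$, where $w=T_0+K-2N-1\leq T_0$. Passing to an admissible family adds only monomials of higher weight to each of them.

For the exact family at $s=1$, let $\alpha_l,\beta_l$ be the coefficients of $z^{T_l}$ in $F_l,G_l$, and let $\vartheta_l$ be the coefficient of $z^{T(K-2l)}$ in $\theta_l$.

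\begin{lem}\label{lem:Hankel}
Let $0\leq l\leq J$. If $l$ is even, then $\alpha_l\neq0$ and $\beta_l=0$. If $l$ is odd, then $\alpha_l=0$ and $\beta_l\neq0$. If $l\leq J-1$, then $\vartheta_l\neq0$.
\end{lem}

\begin{proof}
Let $\Sigma\subset\{0,\ldots,K\}$ have $n$ elements. Consider the part of degree $l$ in the variables $e_k$ of $\Wr\big((O_k+e_kE_{k+m})_{k\in\Sigma}\big)$. By \eqref{eq:exponents} and the Cauchy--Binet formula, its coefficient of $z^{T(n-2l)}$ at $s=1$ is a nonzero constant times the determinant with rows
\[
\Big(\big((k)_{a'}\big)_{0\leq a'<n-l},\ \big(e_k(k+m)_{a'}\big)_{0\leq a'<l}\Big),\qquad k\in\Sigma.
\]
Here $(k)_{a'}=k(k-1)\cdots(k-a'+1)$. By column operations we may replace both $(k)_{a'}$ and $(k+m)_{a'}$ by $x_k^{a'}$.

Let $\pi_k^\Sigma=\prod_{k'\in\Sigma\setminus\{k\}}(k-k')$, and multiply on the left by the invertible matrix $(x_k^a/\pi^\Sigma_k)_{0\leq a<n,\,k\in\Sigma}$. By Lagrange interpolation, $\sum_kx_k^a/\pi_k^\Sigma$ equals $0$ for $a<n-1$ and $1$ for $a=n-1$. In the first $n-l$ columns of the product, the first $l$ rows thus vanish, and the other rows form a block of determinant $\pm1$. Our coefficient is therefore a nonzero constant, independent of the $e_k$, times
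\begin{equation}\label{eq:Hankel}
\det\Big(\sum_{k\in\Sigma}\frac{e_kx_k^{a+a'}}{\pi_k^\Sigma}\Big)_{0\leq a,a'<l}.
\end{equation}

Put $\sigma_a=\sum_{x=-N}^Nx^a$. For $F+eG$ we take $\Sigma=\{0,\ldots,K\}$, $e_k=c_k$ for $k\in I$, and $e_N=e$. The matrix in \eqref{eq:Hankel} is then $(\sigma_{a+a'+1})$, with $e/\pi_N$ added to the entry $a=a'=0$. For $\theta$ we take $\Sigma=I$, where $\pi_k^\Sigma=\pi_k/x_k$. Up to nonzero factors we obtain $\beta_0=0$ and
\[
\alpha_l=\det(\sigma_{a+a'+1})_{a,a'<l},\quad
\beta_l=\det(\sigma_{a+a'+3})_{a,a'<l-1},\quad
\vartheta_l=\det(\sigma_{a+a'+2})_{a,a'<l}.
\]
The last matrix is the moment matrix of a positive measure on $2N$ points, so it is positive definite for $l\leq2N$.

The odd moments vanish. For $c\in\{1,3\}$ the entries of $(\sigma_{a+a'+c})$ are thus zero whenever $a+a'$ is even. If the size of this matrix is odd, its determinant vanishes. If the size is $2h$, its determinant is
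\[
\pm\big(\det(\sigma_{2a+2a'+c+1})_{a,a'<h}\big)^2.
\]
This is nonzero for $h\leq N$, since $x^2$ takes $N$ distinct nonzero values. That covers all sizes $2h\leq J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
All limits refer to $t\to0^-$ in case (A), and to one of the limits $t\to\pm\infty$ in case (B). Set
\[
\varepsilon=|s|^{\frac12},\qquad\mu=\varepsilon^\delta,\qquad\zeta=\frac z\varepsilon,\qquad\rho_j=\mu^{1/n_j}.
\]
In both cases $\mu\to0$, the quotient $s/|s|$ converges, and $1\gg\rho_1\gg\cdots\gg\rho_J$. Let
\[
M_l=\mu^l|\zeta|^{T_l},\qquad M=\max_{0\leq l\leq J}M_l\geq M_J=\mu^J.
\]
We use \eqref{eq:remainder}, \eqref{eq:divisible} and the weights found above. Uniformly for $|\zeta|\leq1$, they give
\begin{align}
\varepsilon^{-T_0}(F,G)&=\sum_{l=0}^J(\alpha_l',\beta_l')\mu^l\zeta^{T_l}+\big(O(|\zeta|)+o(1)\big)M,\label{eq:FG}\\
\varepsilon^{-w}\theta&=\sum_{l=0}^K\big(\vartheta_l'+O(|\zeta|)+o(1)\big)\mu^l\zeta^{T(K-2l)}+O(\mu^{J+1}).\label{eq:theta}
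\end{align}
The primed constants differ from the unprimed ones by factors of modulus one. In \eqref{eq:FG}, the terms with $l>J$ and those containing some $h_k$ are $O(\mu^{J+1})=o(M)$.

\medskip
\noindent{\bf Step 1}: {\it Lower bounds for $\tau$.}
By \eqref{eq:Tl},
\begin{equation}\label{eq:ratio}
M_{l-1}=\big(|\zeta|/\rho_l\big)^{n_l}M_l,\qquad1\leq l\leq J.
\end{equation}
Suppose that $M=M_l$. Then $|\zeta|\leq\rho_l$ if $l\geq1$, and $|\zeta|\geq\rho_{l+1}$ if $l<J$. Since the $\rho_j$ are separated, \eqref{eq:ratio} implies $M_{l'}=o(M)$ whenever $|l'-l|\geq2$, uniformly in $\zeta$. By Lemma~\ref{lem:Hankel}, the term with index $l$ in \eqref{eq:FG} is nonzero, and its two neighbours lie in the other component. Hence for a small constant $r_1>0$,
\begin{equation}\label{eq:inner}
\tau^{\frac12}\gtrsim\varepsilon^{T_0}M\geq\varepsilon^{T_0+J\delta},\qquad|z|\leq r_1\varepsilon.
\end{equation}

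Now let $|z|\geq r_1\varepsilon$, so that a monomial of weight $a$ is $O(|z|^a)$. For the exact family, $F_0$ has weight $T_0$ and is divisible by $z^{T_0}$. Thus it equals $\alpha_0z^{T_0}$. All other monomials of $F$, and all monomials of $G$, have weight $>T_0$ in case (A) and weight $<T_0$ in case (B). It follows that $|F|\gtrsim|z|^{T_0}$, for small $|z|$ in case (A) (including $t=0$), and for large $|t|$ in case (B). Together with \eqref{eq:inner}, this proves all the claims about $\tau$. By \eqref{eq:qmod}, $\qm(0)$ is bounded on $D$ in case (A).

\medskip
\noindent{\bf Step 2}: {\it The profile at the $j$-th scale.}
Let $z=\varepsilon\rho_j\xi$, with $\xi$ in a compact subset of $\C\setminus\{0\}$. Write $n=n_j=2d+1$. Then $d=K+2-2j\geq0$, $T_{j-1}=T(d+1)$ and $T_j=T(d-1)$. By \eqref{eq:ratio}, the terms $l=j-1$ and $l=j$ in \eqref{eq:FG} have the same size and dominate the rest. After division by a positive function of $t$, the pair $(F,G)$ converges, up to the order of its components, to
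\[
\big(a_1\xi^{T(d+1)},\ a_2\xi^{T(d-1)}\big),\qquad a_1a_2\neq0.
\]
These functions are holomorphic, so the derivatives converge as well.

In \eqref{eq:theta}, the quotient of the monomials with indices $l-1$ and $l$ has size $\rho_j^{2K+3-4l}/\mu$. The exponent $2K+3-4l$ is larger than $n_j$ for $l\leq j-1$, and smaller than $n_j$ for $l\geq j$. So the monomial with $l=j-1$ dominates all the others. Its coefficient is nonzero by Lemma~\ref{lem:Hankel}, and its size is
\[
\mu^{j-1}\rho_j^{T(d)}\geq\mu^{j-1}\rho_j^{T_{j-1}}\geq\mu^J.
\]
Consequently $\bar\theta/\theta$ converges to a unimodular multiple of $(\bar\xi/\xi)^{T(d)}$.

We insert this into \eqref{eq:qmod}, and use $T(d+1)+T(d-1)-1=2T(d)$ as well as $2T(d)-2T(d-1)=n-1$. The angular factors cancel, and
\begin{equation}\label{eq:profile}
\varepsilon\rho_j\,\qm(t,\varepsilon\rho_j\xi)\longrightarrow
e^{i\gamma_j}\frac{n|a_1a_2||\xi|^{n-1}}{|a_1|^2|\xi|^{2n}+|a_2|^2}
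=\frac{e^{i\gamma_j}}{\kappa_j}Q_n\Big(\frac{\xi}{\kappa_j}\Big),
\end{equation}
where $\kappa_j=|a_2/a_1|^{1/n}$. This constant does not depend on the time direction. Finally, $\varepsilon\rho_j=(1+o(1))|t|^{\frac12+\frac\delta{2n_j}}$.

\medskip
\noindent{\bf Step 3}: {\it There is no mass between the scales.}
In case (A), \eqref{eq:qmod} and Green's formula give
\begin{align*}
\int_D|\qm(t)|^2=\frac14\int_{\partial D}\partial_r\log\tau(t)\longrightarrow{}&\frac14\int_{\partial D}\partial_r\log\tau(0)\\
&=\pi T_0+\int_D|\qm(0)|^2.
\end{align*}
By \eqref{eq:Qn} and \eqref{eq:Tl}, $\pi T_0$ is the sum of the masses of the $J$ profiles. For large $H$, consider the union of the sets
\[
\{H^{-1}\lambda_j\leq|z|\leq H\lambda_j\},\quad1\leq j\leq J,\qquad\text{and}\qquad D\cap\{|z|\geq H^{-1}\},
\]
which are disjoint for small $|t|$. On this union the function in \eqref{eq:main} tends to zero in $L^2$, by \eqref{eq:profile} and the continuity of $\qm$ away from $(0,0)$. On the rest of $D$, the limiting masses of the bubbles and of $\qm(0)$ tend to zero as $H\to\infty$. By the mass identity, so does the limiting mass of $\qm(t)$. This proves (A).

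In case (B) we have $\deg_zF=T_0>\deg_zG$. Green's formula gives $\int_\C|\qm(t)|^2=\pi T_0$, and the same argument applies with the $J$ annuli alone.
\end{proof}

\section{Construction of the global solutions}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take the exact family with $m=0$. As a polynomial in $z$, $F$ has the constant leading coefficient $\alpha_0$. The product of the values of $G(s,\cdot)$ at the roots of $F(s,\cdot)$ is therefore a polynomial in $s$. It is not identically zero, by Proposition~\ref{prop:model}(B). Choose $s_0\in\R$ such that the line $s=s_0+it$ misses its zeros. Then $\tau>0$ on $\R\times\C$.

The functions \eqref{eq:holo} solve \eqref{eq:Lax} with $q=U=0$, and $\Psi_k$ has degree $2k+1$. By Lemmas~\ref{lem:Darboux} and~\ref{lem:infinity}, $\qm$ is a solution of \eqref{eq:DS} in $C^\infty(\R;H^\infty)$ whose mean field vanishes at infinity. It is rational, and Proposition~\ref{prop:model}(B) gives \eqref{eq:global}.
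\end{proof}

\section{Preparations for the removal of the algebraic tail}

From now on $m\geq1$. We first make sure that the model has no singularity at $t=0$ other than the origin. Put
\[
b=2N+2m,\qquad u^0=O_N(0,\cdot),\qquad v^0=E_{N+m}(0,\cdot).
\]
Then $u^0$ and $v^0$ are positive multiples of $z^{2N+1}$ and $z^b$, and $b>2N+1$. For $k\in I$ fix distinct integers $d_k>\max(L_0+K,\,2K+2m)$.

\begin{lem}\label{lem:generic}
There are polynomials $\tilde h_k(z)$ of degree at most $K$ such that, with
\[
p_k^0=O_k(0,\cdot)+c_kE_{k+m}(0,\cdot)+z^{L_0}\tilde h_k+z^{d_k},\qquad k\in I,
\]
the polynomials $F^0=\Wr(p^0,u^0)$ and $G^0=\Wr(p^0,v^0)$ have no common zero in $\C\setminus\{0\}$.
\end{lem}

\begin{proof}
If $K=0$, then $F^0=z$. Let $K\geq1$ and fix $z\neq0$. The map from $(\tilde h_k)\in\C^{K(K+1)}$ to the matrix $\big(\partial^ap_k^0(z)\big)_{0\leq a\leq K,\,k\in I}$ is an affine isomorphism. The vectors $(\partial^au^0(z))_a$ and $(\partial^av^0(z))_a$ are linearly independent. In a basis of $\C^{K+1}$ which contains them, $F^0(z)$ and $G^0(z)$ are nonzero multiples of two different maximal minors of this matrix. The minors are irreducible and not proportional, so their common zero set has codimension two.

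The algebraic set of all $(z,(\tilde h_k))$ with $z\neq0$ and $F^0(z)=G^0(z)=0$ thus has dimension at most $K(K+1)-1$. Its projection does not cover $\C^{K(K+1)}$.
\end{proof}

We fix such a choice. Since $(p^0,u^0,v^0)$ is the value at $s=0$ of an admissible family, Proposition~\ref{prop:model}(A) and the lemma imply
\begin{equation}\label{eq:tauzero}
|F^0|^2+|G^0|^2\gtrsim|z|^{2T_0}\qquad\text{on every bounded set.}
\end{equation}

We turn to the background. We use the following theorem of Sung \cite{Su}, in the form recalled in \cite[Theorem 2.2]{KSa}. \emph{If $q(0)\in\Sch(\R^2)$ and $\|\widehat{q(0)}\|_{L^1}\|\widehat{q(0)}\|_{L^\infty}$ is smaller than an absolute constant, then \eqref{eq:DS} has a unique solution $q\in C^\infty(\R;\Sch)$ with these data.}

Fix a nonzero function $\chi\in C_c^\infty((1,2))$ with $\chi\geq0$, and an integer $\omega\geq1$. For small $\eta>0$, let $(q^0,U^0)$ be the solution with
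\[
q^0(0,z)=\eta\chi(|z|)\big(z/|z|\big)^\omega.
\]
By uniqueness, $q^0(t,-z)=(-1)^\omega q^0(t,z)$, so $U^0$ is even in $z$. By the equation and induction, all the functions $\partial_t^aq^0(0,\cdot)$ vanish for $|z|\leq1$. In particular $q^0$ vanishes to infinite order at $(0,0)$. For $0\leq n<\omega$ we write
\[
n'=\omega-1-n.
\]

\begin{lem}\label{lem:background}
Let $\eta$ be small, depending on $\omega$. There are $t_1>0$ and smooth solutions $\Xi_n$, $0\leq n<\omega$, of the Lax pair of $(q^0,U^0)$ on $[-t_1,t_1]\times\C$, with the following properties.
\begin{itemize}
\item[(i)] $\Xi_n$ has degree $n$, and its second component lies in $C^\infty([-t_1,t_1];\Sch)$.
\item[(ii)] $\Xi_n(0,z)=\big(f_n(|z|)z^n,\ g_n(|z|)\bar z^{n'}\big)$ with real $f_n,g_n$. These are constant near $[0,1]$, and $(f_n,g_n)=(1,0)$ near $[2,\infty)$. The functions $f_n-1$ and $g_n$ are $O(\eta)$ together with all derivatives, and $g_n(0)>0$.
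\end{itemize}
\end{lem}

\begin{proof}
{\bf Step 1}: {\it The Dirac system.}
Let $\db^{-1}$ be convolution with $1/(\pi z)$, and let $\partial^{-1}$ be its conjugate. Both map $L^1\cap L^\infty$ to $L^\infty$. For $\varphi\in\Sch$ and every $a_0$ we have
\[
\db^{-1}\varphi=\frac1\pi\sum_{a<a_0}z^{-a-1}\int_\C\xi^a\varphi(\xi)+z^{-a_0}\,\db^{-1}(z^{a_0}\varphi).
\]
So $\db^{-1}\varphi$ has an asymptotic expansion in negative powers of $z$, which may be differentiated, also with respect to a parameter. It belongs to $\Sch$ if the expansion vanishes. In particular $U^0=2\partial\db^{-1}|q^0|^2$ has such an expansion, starting with $z^{-2}$.

Choose $\eta$ and $t_1$ so that $\|q^0(t)\|_{L^1\cap L^\infty}$ is small for $|t|\leq t_1$. Let $p(t,z)$ be a polynomial in $z$ with smooth coefficients. By contraction, the system
\[
\psi_1=p+\db^{-1}(q^0\psi_2),\qquad\psi_2=-\partial^{-1}(\overline{q^0}\psi_1)
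\]
has a unique solution with $\psi_1-p$ and $\psi_2$ bounded. Difference quotients show that all derivatives of these two functions are bounded too. Hence $q^0\psi_2$ and $\overline{q^0}\psi_1$ are smooth in $t$ with values in $\Sch$. It follows that $\psi_1-p$ and $\bar\psi_2$ have expansions in negative powers of $z$. By Liouville's theorem and the same contraction, a solution of \eqref{eq:Dirac} with potential $q^0(t)$ which tends to zero at infinity vanishes identically.

\medskip
\noindent{\bf Step 2}: {\it The time evolution.}
Let $[\,\cdot\,]_+$ denote the polynomial part of an expansion. Define $p$ by
\[
p_t=i\big(\partial^2p+[U^0p]_+\big),\qquad p(0,z)=z^n.
\]
This is a linear ordinary differential equation for polynomials of degree at most $n$, and it preserves the leading coefficient. Let $\Xi_n=(\psi_1,\psi_2)$ be the corresponding solution from Step 1. It has degree $n$.

By Lemma~\ref{lem:Lax}, $(\partial_t-B)\Xi_n$ solves \eqref{eq:Dirac}. Modulo $\Sch$, its components are $\psi_t-i(\partial^2\psi+U^0\psi)$ for $\psi=\psi_1$, and the conjugate of this expression for $\psi=\bar\psi_2$. They tend to zero at infinity by the choice of $p$. Thus $(\partial_t-B)\Xi_n=0$.

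\medskip
\noindent{\bf Step 3}: {\it The initial values and the decay.}
For the ansatz in (ii), the system \eqref{eq:Dirac} at $t=0$ becomes
\[
\frac{df_n}{dr}=2\eta\chi r^{n'-n}g_n,\qquad \frac{dg_n}{dr}=-2\eta\chi r^{n-n'}f_n.
\]
We solve it with $(f_n,g_n)=(1,0)$ at $r=2$. By the uniqueness in Step 1, the result is $\Xi_n(0)$. The bounds in (ii) follow, and
\[
g_n(0)=2\eta\int_1^2\chi r^{n-n'}f_n\,dr>0
\]
for small $\eta$.

Finally, the expansion $\sum_{a\geq1}e_a(t)z^{-a}$ of $\bar\psi_2$ solves \eqref{eq:scalar} formally. Hence $de_a/dt$ is a linear combination of $e_1,\ldots,e_{a-2}$. All the $e_a$ vanish at $t=0$, so by induction they vanish identically. This proves (i).
\end{proof}

\section{Construction of the Schwartz class solution}

Let $d_*$ be the largest of the numbers $b$ and $d_k$, and fix
\[
L=\max(2C_0+K+1,\ d_*+1),\qquad\omega=d_*+L+1.
\]
Then
\begin{equation}\label{eq:nprime}
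n'\geq L>d_*\qquad\text{for }0\leq n\leq d_*.
\end{equation}
The remaining parameters will be chosen in the order $\eta,R_0,R,t_0$. For $R\geq1$ consider the rescaled background
\[
q^R(t,z)=R^{-1}q^0(t/R^2,z/R),\qquad U^R(t,z)=R^{-2}U^0(t/R^2,z/R).
\]
Its Lax pair has the solutions
\[
X_n=\frac{R^n}{f_n(0)}\Xi_n\Big(\frac t{R^2},\frac zR\Big)\quad(n\leq d_*),\qquad
Y=\frac{R^b}{g_{b'}(0)}\Xi_{b'}\Big(\frac t{R^2},\frac zR\Big).
\]
For $t=0$ and $|z|\leq R$ they are given by
\begin{equation}\label{eq:XY}
X_n=\Big(z^n,\ \frac{g_n(0)}{f_n(0)}R^{n-n'}\bar z^{n'}\Big),\qquad
Y=\Big(\frac{f_{b'}(0)}{g_{b'}(0)}R^{b-b'}z^{b'},\ \bar z^b\Big).
\end{equation}
Thus $Y$ resembles $(0,\bar z^b)$ near the origin, although its second component is a Schwartz function. This is the purpose of the background.

For a polynomial $p=\sum e_nz^n$ write $X[p]=\sum e_nX_n$. We define
\begin{equation}\label{eq:Psi}
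\boxed{\Psi_k=X[p_k^0]\quad(k\in I),\qquad\Psi_N=X[u^0]+v^0(1)\,Y.}
\end{equation}
In this section $\tau$ and $\nu$ refer to these functions.

\begin{prop}\label{prop:final}
The parameters can be chosen so that $\tau\neq0$ on $\big([-t_0,0]\times\C\big)\setminus\{(0,0)\}$. Moreover, there is an admissible family for which $\nu/\tau-\qm$ is bounded near $(0,0)$ on this set.
\end{prop}

\begin{proof}
{\bf Step 1}: {\it The region $t=0$, $|z|\geq R_0$.}
The vanishing of $\tau$ is not affected by rescaling $z$, or by multiplying the $\Psi_k$ by nonzero constants. Consider the comparison functions
\begin{equation}\label{eq:comparison}
(\xi^{d_k},0)\quad(k\in I),\qquad\big(\cos\phi\cdot\xi^{b'},\ \sin\phi\cdot\bar\xi^b\big),\qquad0\leq\phi\leq\frac\pi2.
\end{equation}
The exponents $d_k,b,b'$ are distinct. By Lemma~\ref{lem:holo}, the determinant $\tau$ of \eqref{eq:comparison} is therefore positive on $|\xi|=1$. By compactness, it stays nonzero there if the derivatives of order at most $K$ on $|\xi|=1$ are changed by less than some $\varepsilon_0>0$, which depends only on the exponents. All errors in this step are measured in this sense, and their implied constants are independent of $\eta$, $R$ and $\rho\geq1$.

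Let $z=\rho\xi$. For $n\leq d_*$ we have
\[
\rho^{-n}X_n(0,\rho\xi)=\frac1{f_n(0)}\Big(f_n\big(\tfrac{\rho|\xi|}R\big)\xi^n,\ \big(\tfrac\rho R\big)^{n'-n}g_n\big(\tfrac{\rho|\xi|}R\big)\bar\xi^{n'}\Big)=(\xi^n,0)+O(\eta),
\]
because $n'>n$ and $g_n=0$ on $[2,\infty)$. Hence
\[
\rho^{-d_k}\Psi_k(0,\rho\xi)=(\xi^{d_k},0)+O(\eta+\rho^{-1}),\qquad k\in I.
\]

If $\rho\leq R$, then by \eqref{eq:XY} the function $Y(0,\rho\xi)$ is a multiple of the last function in \eqref{eq:comparison}, for some $\phi$, with a factor at least $\rho^b$. If $\rho\geq R$, then
\[
Y(0,\rho\xi)=\frac{\rho^b}{g_{b'}(0)}\Big(\frac\rho R\Big)^{b'-b}\big((\xi^{b'},0)+O(\eta)\big),
\]
and the factor is again at least $\rho^b$. In both cases $X[u^0](0,\rho\xi)=O(\rho^{b-1})$. A multiple of $\Psi_N(0,\rho\xi)$ is thus within $O(\eta+\rho^{-1})$ of the last function in \eqref{eq:comparison}.

We fix $\eta$ small and $R_0$ large. Then $\tau(0,z)\neq0$ for $|z|\geq R_0$, for every $R\geq1$.

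\medskip
\noindent{\bf Step 2}: {\it The region $t=0$, $0<|z|\leq R_0$.}
Let $R\geq R_0$. By \eqref{eq:nprime} and \eqref{eq:XY}, the $\Psi_k(0)$ differ here from $(p_k^0,0)$ and $(u^0,\overline{v^0})$ by polynomials in $z,\bar z$. These vanish to order $L$ at the origin and have coefficients $O(R^{-1})$. Consequently
\[
\tau(0,z)=|F^0|^2+|G^0|^2+O\big(R^{-1}|z|^{2C_0}\big).
\]
Since $C_0\geq T_0$, the bound \eqref{eq:tauzero} shows that this is nonzero for large $R$. We fix such an $R$.

\medskip
\noindent{\bf Step 3}: {\it A neighbourhood of $(0,0)$.}
The background $q^R$ vanishes to infinite order at $(0,0)$. The Taylor series of $U^R$ at this point is therefore a formal power series in $(t,z)$, and it is even in $z$. For any smooth solution of the Lax pair, the Taylor series of $\psi_1$ and $\bar\psi_2$ are formal power series in $(t,z)$ which solve \eqref{eq:scalar} with $U=U^R$.

Such a formal solution is determined recursively by its value at $t=0$. Set $s=it$. If the initial value is $z^n$, the solution has the parity of $n$ in $z$. It is the sum of the heat polynomial with initial value $z^n$ and of monomials of weight $>n$.

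Apply this to \eqref{eq:Psi}, and discard all monomials of weight $\geq L$. By \eqref{eq:nprime}, this removes everything which stems from the terms $\bar z^{n'}$ and $z^{b'}$ in \eqref{eq:XY}. What remains has the form \eqref{eq:holo}, with an admissible family $(p,u,v)$. Denote its quantities $\tau,\nu$ by $\tau_{\rm mod},\nu_{\rm mod}$, and let $\varrho=|z|+|t|^{1/2}$.

By Taylor's theorem, the truncation changes $\partial_x^a\Psi_k$ by $O(\varrho^{L-a})$. As $L-K-1\geq2C_0$, we get
\[
\tau=\tau_{\rm mod}+O(\varrho^{2C_0}),\qquad\nu=\nu_{\rm mod}+O(\varrho^{2C_0}).
\]
By \eqref{eq:lower}, $|\tau|\gtrsim\varrho^{C_0}$ for $t\leq0$ and small $\varrho$. Furthermore,
\[
\frac\nu\tau-\qm=\frac{\nu-\nu_{\rm mod}}{\tau}+\frac{\nu_{\rm mod}(\tau_{\rm mod}-\tau)}{\tau\,\tau_{\rm mod}}=O(1).
\]

\medskip
\noindent{\bf Step 4}: {\it Small negative times.}
The $\Psi_k$ have the distinct degrees $d_k$ and $b'$. By Lemma~\ref{lem:infinity}, $\tau\neq0$ for large $|z|$, uniformly for small $|t|$. Step 3 covers small $|z|$. On the remaining compact annulus, $\tau(0,\cdot)\neq0$ by Steps 1 and 2. By continuity this persists for $-t_0\leq t\leq0$ if $t_0$ is small.
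\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=(\delta+1)/2$ and set
\[
q=q^R+\frac\nu\tau.
\]
By Proposition~\ref{prop:final} and Lemma~\ref{lem:Darboux}, $q$ is smooth and satisfies \eqref{eq:DS} on $\big([-t_0,0]\times\C\big)\setminus\{(0,0)\}$. By Lemma~\ref{lem:background}(i) and Lemma~\ref{lem:infinity}, its mean field vanishes at infinity, and $q$ and all its derivatives decay rapidly, uniformly in $t\in[-t_0,0]$. In particular $q\in C^\infty([-t_0,0);\Sch)$.

Let $q^*=q(0,\cdot)$. It is bounded, by Propositions~\ref{prop:model}(A) and~\ref{prop:final}. It vanishes for $|z|>2R$, because $q^R(0)$ and the second components of the $\Psi_k(0)$ vanish there.

Let $D$ be a small disc centred at the origin. Outside $D$ we have $q(t)\to q^*$ in $L^2$. On $D$, the function $q-\qm$ is bounded, and it is continuous away from $(0,0)$. By dominated convergence,
\[
q(t)-\qm(t)\longrightarrow q^*-\qm(0)\qquad\text{in }L^2(D).
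\]
Adding the expansion of $\qm$ from Proposition~\ref{prop:model}(A) gives \eqref{eq:main}.
\end{proof}

\end{document}
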